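\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defi}{Definition}[subsection]
\newtheorem*{defi*}{Definition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{Lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{obs}[defi]{Remark}
\newtheorem{intteo}{Theorem}

\newcommand{\D}{\mathcal{D}}
\newcommand{\DK}{\mathscr{D}}
\newcommand{\OX}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}

\title[Coherence of $p$-adic differential operators]{Coherence of $p$-adic differential operators on weakly formal schemes}
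\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\X$ be a smooth weakly formal scheme over a complete discrete valuation ring of mixed characteristic. We show that the sheaf of $p$-adic differential operators on $\X$ defined by Z. Mebkhout and L. Narváez-Macarro is coherent after inverting $p$, and that its coherent modules satisfy Theorems A and B on every affine open subspace. No compactification of $\X$ is required. The proof rests on a non-commutative version of Fulton's theorem that weak completions are noetherian. We also prove Kashiwara's equivalence in this setting, and use it to compare this theory with that of P. Berthelot on an arbitrary smooth affine variety.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Weakly complete algebras were introduced by P. Monsky and G. Washnitzer in \cite{MW} in order to attach de Rham cohomology groups to smooth affine varieties in characteristic $p$. Let $V$ be a complete discrete valuation ring of mixed characteristic, with uniformizer $\pi$ and fraction field $K$, and let $A$ be a $V$-algebra of finite type. The weak completion $A^{\dagger}$ consists of the series $\sum_j\pi^ja_j$ in which the degree of $a_j\in A$ grows at most linearly with $j$. W. Fulton showed in \cite{Fulton} that $A^{\dagger}$ is noetherian, and D. Meredith glued these algebras into weakly formal schemes in \cite{Meredith}. The growth condition records overconvergence at infinity without any choice of a compactification.\bigskip

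With a theory of coefficients for this cohomology in mind, Z. Mebkhout and L. Narváez-Macarro made the following definition:
\begin{defi*}[\cite{MN90}, \cite{MN10}]
Let $\X$ be a smooth weakly formal scheme over $V$. Then $\D^{\dagger}_{\X}$ is the sheaf of $V$-linear endomorphisms of $\OX_{\X}$ whose reduction modulo $\pi^j$ is a differential operator, of order locally bounded by an affine function of $j$. We write $\DK_{\X}=\D^{\dagger}_{\X}\otimes_VK$.
\end{defi*}
For example, the sections of $\DK_{\X}$ on affine space form the weakly complete Weyl algebra:
\begin{equation*}
A_n(K)^{\dagger}=\Big\{\sum_{\alpha,\beta}a_{\alpha,\beta}\,x^{\alpha}\frac{\partial^{\beta}}{\beta!}\ \Big\vert\ |a_{\alpha,\beta}|\leq C\eta^{|\alpha|+|\beta|}\textnormal{ for some }C>0,\ 0<\eta<1\Big\}.
\end{equation*}
The basic finiteness question about $\DK_{\X}$, which goes back to the work of Mebkhout and Narváez-Macarro in the late 1980s, is whether it is a coherent sheaf of rings. Without this, one does not know that the kernel of a map of finitely presented modules is finitely presented.\bigskip

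Let us review what is known. For a smooth \emph{formal} scheme, P. Berthelot constructed a similar sheaf in \cite{BerI}, and proved that it is coherent. He writes it as a union of noetherian algebras $\widehat{\D}^{(m)}_K$ along flat maps, and his arguments use the $\pi$-adic completeness of $\widehat{\D}^{(m)}$ throughout. In his theory, overconvergence at infinity is imposed along a divisor in a smooth compactification. C. Noot-Huyghe compared the two theories in the presence of such a compactification \cite{Huy98}, \cite{Huy03}. In particular, she showed that $A_n(K)^{\dagger}$ is coherent, and later that it has finite homological dimension \cite{Huy07}.

A smooth variety need not come with a smooth compactification over $V$, and the results which avoid one concern special open subspaces. D. Caro showed in \cite[Section 1.1]{Caro11} that the ring of sections of $\DK_{\X}$ is compatible with finite étale covers of affine space. Such covers exist locally by a theorem of K. Kedlaya \cite{Kedlaya}. In another direction, Narváez-Macarro proved a division theorem for weakly complete Weyl algebras \cite{Nar}, and Mebkhout proved in \cite{Meb11} that the operators of a fixed \emph{échelon} form a noetherian ring on small enough affine opens. To our knowledge, the coherence of $\DK_{\X}$ and Theorems A and B have not been established for general $\X$.\bigskip

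In this paper we prove these statements for every smooth weakly formal scheme. The starting point is a general fact about filtered algebras. If $R$ is a $V$-algebra with a positive filtration $F_{\bullet}R$, we let $R^{\dagger}$ be the set of sums $\sum_j\pi^jr_j$ in its $\pi$-adic completion such that $r_j\in F_{c(j+1)}R$ for some constant $c$.
\begin{intteo}
If $\gr R/\pi\gr R$ is left noetherian, then $R^{\dagger}$ is left noetherian.
\end{intteo}
\begin{proof}
See Theorem \ref{teo noetherian}.
\end{proof}
No commutativity is assumed here. The difficulty is that $R^{\dagger}$ is not complete, so that dividing an element by successive $\pi$-adic approximations may destroy the growth condition. We carry out the division with respect to a filtration which mixes $\pi$ and $F_{\bullet}R$, and which depends on the element to be divided. The $\pi$-adic filtration is only used to see that the remainder vanishes.

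We apply this to Berthelot's algebras $\D^{(m)}$ on an arbitrary smooth affine scheme. Their $\pi$-adic completions are then faithfully flat over their weak completions, so Berthelot's flatness theorems descend. Together with a patching argument which keeps track of growth, this gives the main result:
\begin{intteo}
Let $\X$ be a smooth weakly formal scheme over $V$. Then $\DK_{\X}$ is a coherent sheaf of rings. If $\X$ is affine, with special fiber $X$ of dimension $d$, the following hold:
\begin{enumerate}[label=(\roman*)]
\item The ring $\DK_{\X}(X)$ is coherent, and its finitely presented modules have projective dimension at most $2d+1$.
\item Taking global sections is an equivalence between coherent $\DK_{\X}$-modules and finitely presented $\DK_{\X}(X)$-modules.
\item Coherent $\DK_{\X}$-modules have no higher cohomology.
\item Berthelot's ring of operators on the formal completion of $\X$ is faithfully flat over $\DK_{\X}(X)$.
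\end{enumerate}
\end{intteo}
\begin{proof}
See Theorems \ref{teo ring} and \ref{teo AB}.
\end{proof}
Once coherent modules are available, we can study their supports:
\begin{intteo}
Let $\Z\rightarrow\X$ be the weak completion of a closed immersion of smooth $V$-schemes. The category of coherent right $\DK_{\X}$-modules supported on $\Z$ is equivalent to the category of coherent right $\DK_{\Z}$-modules.
\end{intteo}
\begin{proof}
See Theorem \ref{teo Kashiwara}.
\end{proof}
Taking $\X$ to be an affine space, we identify the coherent $\DK_{\Z}$-modules on any smooth affine $\Z$ with a category of arithmetic $\D$-modules on projective space in the sense of Berthelot (\emph{cf.} Corollary \ref{coro comparison}). The closure of $\Z$ may be arbitrarily singular at infinity.

\subsection*{Future and related work}
For formal schemes, Kashiwara's equivalence is due to Berthelot \cite{BerIntro}. The version with overconvergent singularities in \cite[Theorem 5.1.1]{Caro19} asks for the closure of the subvariety to be smooth. Our proof follows Berthelot's idea of correcting a system of generators by an invertible matrix of operators, and the new point is that this matrix can be taken to be overconvergent.

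In \cite{AM}, A. Arabia and Mebkhout attach to every smooth scheme in characteristic $p$ a category of special modules, which is locally the category of $\D^{\dagger}_{\X}$-modules on a lift $\X$. Our results provide the local finiteness theory for this category after inverting $p$. It would be interesting to use them to study holonomic modules and direct images without compactifications. We do not do so here.

\subsection*{Notation and Conventions}
Throughout, $V$ is a complete discrete valuation ring of characteristic $(0,p)$, with uniformizer $\pi$, residue field $k$, and fraction field $K$. For a $V$-module $M$, we write $M_K=M\otimes_VK$, and denote its $\pi$-adic completion by $\widehat{M}$. Unless a side is specified, the words noetherian, coherent, and flat refer to both sides. We often use the following fact: if $S\rightarrow S'\rightarrow S''$ are ring maps, the composite is flat, and the second map is faithfully flat, then the first map is flat.

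\section{Weak completions of filtered algebras}
This chapter contains the ring theory that we need. We first define the weak completion of a filtered algebra and record some rules for summing series in it. We then show that it is noetherian, and give a criterion for recognizing its elements.

\subsection{Basic constructions}
By a filtered algebra we mean a $V$-algebra $R$ with an increasing and exhaustive filtration by $V$-submodules $F_iR$ such that $F_iR=0$ for $i<0$, $1\in F_0R$, and $F_iR\cdot F_lR\subset F_{i+l}R$. We use the same symbol for an element of $R$ and for its image in $\widehat{R}$.
\begin{defi}
Let $R$ be a filtered algebra. For integers $c\geq 1$ and $b$, we set:
\begin{equation*}
R(c,b)=\Big\{\sum_{j\geq 0}\pi^jr_j\in\widehat{R}\ \Big\vert\ r_j\in F_{cj+b}R\Big\}.
\end{equation*}
The weak completion of $R$ is $R^{\dagger}=\bigcup_{c,b}R(c,b)$.
\end{defi}
The $R(c,b)$ are $V$-modules which increase with $c$ and $b$. We have $F_bR\subset R(c,b)$ and $\pi\in R(c,-c)$. Collecting the terms with the same power of $\pi$ gives three rules:
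\begin{gather}
R(c,b)\cdot R(c,b')\subset R(c,b+b'),\label{eq product}\\
u_j\in R(c,cj+b)\textnormal{ for }j\geq 0\quad\Longrightarrow\quad\sum_{j\geq 0}\pi^ju_j\in R(c,b),\label{eq sum}\\
u_b\in R(c,b)\textnormal{ for }b\leq b_0\quad\Longrightarrow\quad\sum_{b\leq b_0}u_b\in R(c,b_0).\label{eq sum 2}
\end{gather}
The last series converges because $F_{cj+b}R=0$ for $b<-cj$, so that only finitely many $u_b$ contribute to a given power of $\pi$.

Suppose that an algebra $S$ is generated by finitely many elements, and give each of them a positive integer weight. The associated \emph{weight filtration} is defined by letting $F_iS$ be the span of the words of total weight at most $i$.
\begin{Lemma}\label{lemma basic}
Let $R$ be a filtered algebra. The following hold:
\begin{enumerate}[label=(\roman*)]
\item $R^{\dagger}$ is a subalgebra of $\widehat{R}$, and $R^{\dagger}/\pi^n=R/\pi^n$ for all $n$.
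\item $\pi$ lies in the Jacobson radical of $R^{\dagger}$.
\item If $S$ carries a weight filtration, every map of $V$-algebras $S\rightarrow R^{\dagger}$ extends uniquely to $S^{\dagger}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By (\ref{eq product}), $R^{\dagger}$ is a subalgebra. Every $u\in R^{\dagger}$ can be written as $r+\pi^nu'$ with $r\in R$ and $u'\in R^{\dagger}$, and $u$ maps to zero in $R/\pi^n$ if and only if $r\in\pi^nR$. This shows $(i)$. If $u\in R(c,c)$, then $\sum_j\pi^ju^j$ lies in $R^{\dagger}$ by (\ref{eq product}) and (\ref{eq sum}). It is inverse to $1-\pi u$, so $(ii)$ holds.

In $(iii)$, the map extends uniquely to $\widehat{S}\rightarrow\widehat{R}$. Choose $c$ so that the generators of $S$ map to $R(c,c)$. Then $F_iS$ maps to $R(c,ci)$. By (\ref{eq sum}), $S(c',b)$ maps to $R(cc',cb)$ for all $b\geq 0$.
\end{proof}
\begin{obs}
By $(iii)$, the weak completion of a finitely generated algebra is functorial, and is the same for all weight filtrations. This is the weak completion that we use from Section \ref{section finite level} on. For commutative algebras it is the one in \cite{MW}. The non-commutative notion was introduced in \cite[1.3]{Huy03}.
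\end{obs}

\subsection{The noetherian property}
The next proof is a division algorithm, in the spirit of the one given for Weyl algebras in \cite{Nar}. It needs no monomial basis.
\begin{teo}\label{teo noetherian}
Let $R$ be a filtered algebra such that $G=\gr R/\pi\gr R$ is left noetherian. Then $R^{\dagger}$ is left noetherian.
\end{teo}
\begin{proof}
Write $F_i=F_iR$, so that $G_i=F_i/(F_{i-1}+\pi F_i)$. Let $I\subset R^{\dagger}$ be a left ideal. For $j\geq 0$, let $J_{i,j}\subset G_i$ be the set of classes of those $r\in F_i$ which satisfy:
\begin{equation}\label{eq leading}
\pi^jr\in I+\pi^jF_{i-1}+\pi^{j+1}R^{\dagger}.
\end{equation}
This condition only depends on the class of $r$. Multiplying it by $\pi$, and on the left by $F_l$, we see that $J=\bigoplus_{i,j}J_{i,j}T^j$ is a bigraded left ideal of the polynomial ring $G[T]$. As $G[T]$ is left noetherian, $J$ has finitely many generators $\overline{r}_{\nu}T^{j_{\nu}}$, with $\overline{r}_{\nu}\in J_{i_{\nu},j_{\nu}}$. By (\ref{eq leading}), there are elements:
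\begin{equation*}
f_{\nu}=\pi^{j_{\nu}}(r_{\nu}+\pi u_{\nu})\in I,\qquad r_{\nu}\in F_{i_{\nu}},\quad u_{\nu}\in R^{\dagger},
\end{equation*}
where $r_{\nu}$ lifts $\overline{r}_{\nu}$. We claim that the $f_{\nu}$ generate $I$.

Let $f\in I$. Choose $c$ and $b_0$ such that $f\in R(c,b_0)$ and $u_{\nu}\in R(c,c-1)$ for all $\nu$. In particular, $\pi u_{\nu}\in R(c,-1)$. We first describe one step of the division. Consider an element:
\begin{equation*}
w=\sum_j\pi^jw_j\in R(c,b),\qquad w_j\in F_{cj+b}.
\end{equation*}
Fix $j$, and put $i=cj+b$. If the class of $w_j$ is not in $J_{i,j}$, set $s_{i,j}=w_j$ and $q_{\nu,j}=0$. Otherwise, set $s_{i,j}=0$, and choose $q_{\nu,j}\in F_{i-i_{\nu}}$, equal to zero when $j<j_{\nu}$, such that $w_j-\sum_{\nu}q_{\nu,j}r_{\nu}\in F_{i-1}+\pi F_i$. The modules $F_{i-1}$ and $\pi F_i$, as well as the elements $q_{\nu,j}\pi u_{\nu}$, lie in $R(c,i-1)$. Thus, in both cases we have:
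\begin{equation*}
\pi^jw_j-\sum_{\nu}\pi^{j-j_{\nu}}q_{\nu,j}f_{\nu}-\pi^js_{i,j}\in\pi^jR(c,cj+b-1).
\end{equation*}
Summing over $j$ and using (\ref{eq sum}), we get:
\begin{equation*}
w=\sum_{\nu}q_{\nu}^{(b)}f_{\nu}+\sum_j\pi^js_{cj+b,j}+w',
\end{equation*}
where $q^{(b)}_{\nu}\in R(c,b+cj_{\nu}-i_{\nu})$ and $w'\in R(c,b-1)$.

Apply this step to $w=f$ and $b=b_0$, then to $w'$ and $b_0-1$, and so on. Each pair $(i,j)$ is visited at most once, namely when $b=i-cj$. The successive elements $w'$ tend to zero in $\widehat{R}$. By (\ref{eq sum 2}), the sums $q_{\nu}=\sum_bq_{\nu}^{(b)}$ lie in $R^{\dagger}$, and we arrive at:
\begin{equation*}
f=\sum_{\nu}q_{\nu}f_{\nu}+s,\qquad s=\sum_{j\geq 0}\pi^j\sum_{0\leq i\leq cj+b_0}s_{i,j}.
\end{equation*}
Notice that $s\in I$. Suppose that some $s_{i,j}$ is non-zero. Choose such a pair with $j$ minimal, and then with $i$ maximal. The formula for $s$ shows that $s_{i,j}$ satisfies (\ref{eq leading}), so its class lies in $J_{i,j}$. This contradicts the construction. Hence $s=0$, and the claim holds.
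\end{proof}
\begin{coro}\label{coro ff}
If $\gr R$ is noetherian, then $R^{\dagger}$ is noetherian, $R^{\dagger}\rightarrow\widehat{R}$ is faithfully flat, and $R\rightarrow R^{\dagger}$ is flat.
\end{coro}
\begin{proof}
Apply the theorem to $R$ and to its opposite. The completion of a noetherian ring at a central element is flat, and it is faithfully flat if that element lies in the Jacobson radical (\emph{cf.} \cite[3.2.3]{BerI}). By Lemma \ref{lemma basic}, this gives the second claim. As $R$ is noetherian, $R\rightarrow\widehat{R}$ is flat, and the third claim follows.
\end{proof}
Finally, we show that overconvergence can be tested modulo the powers of $\pi$:
\begin{Lemma}\label{lemma criterion}
Assume that $\gr R$ is noetherian and that $R$ has no $\pi$-torsion. Let $u\in\widehat{R}$, and suppose that there is some $c$ with $u\in F_{cj}R+\pi^j\widehat{R}$ for all $j\geq 1$. Then $u\in R^{\dagger}$.
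\end{Lemma}
\begin{proof}
The Rees algebra $\widetilde{R}=\bigoplus_iF_iR\,z^i$ is noetherian, as it is positively graded and $\widetilde{R}/z=\gr R$. Hence, the $z$-power torsion of $\widetilde{R}/\pi$ is killed by some $z^e$. This means that $F_iR\cap\pi R\subset\pi F_{i+e}R$ for all $i$. Since $R$ has no $\pi$-torsion, induction on $j$ gives:
\begin{equation*}
F_iR\cap\pi^jR\subset\pi^jF_{i+ej}R.
\end{equation*}
Choose $r_j\in F_{cj}R$ congruent to $u$ modulo $\pi^j$, with $r_0=0$. Then $u=\sum_j(r_{j+1}-r_j)$, and the $j$-th term lies in $\pi^jF_{(c+e)j+c}R$.
\end{proof}

\section{Weakly complete differential operators of finite level}\label{section finite level}
We now apply the previous chapter to Berthelot's algebras of level $m$. After showing that their weak completions are noetherian, we arrange them into sheaves, and identify the union of these sheaves with $\D^{\dagger}_{\X}$.

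\subsection{The algebras of level $m$}
The ring of functions of a smooth affine weakly formal scheme $\X$ has the form $A^{\dagger}$ for a smooth $V$-algebra $A$, and it is determined up to isomorphism by $A/\pi$ (\emph{cf.} \cite{Elkik}, \cite[Section 2.4]{vdP}). We fix such an $A$, and set $X=\Spec(A/\pi)$. For $f\in A$, we let $X_f\subset X$ be the corresponding principal open. The connected components of $X$ are principal opens, and can be treated separately. Thus, \emph{we assume that $A/\pi$ is a domain}, of dimension $d$. We say that $A$ has coordinates if it is étale over $V[x_1,\dots,x_d]$. In this case we write $\partial^{[\alpha]}=\partial^{\alpha}/\alpha!$.

Fix $m\geq 0$. Let $R=D^{(m)}(A)$ be the algebra of differential operators of level $m$ on $\Spec(A)$, and let $R_f=D^{(m)}(A_f)$. We will use the following results of Berthelot:
\begin{teo}[{\cite[Sections 2.2, 3.3, 3.5]{BerI}, \cite[Section 4.4]{BerII}}]\label{teo Berthelot}
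The following hold:
\begin{enumerate}[label=(\roman*)]
\item The filtration $\Phi_{\bullet}R$ by order has $\Phi_0R=A$. The algebra $\gr_{\Phi}R$ is commutative, finitely generated, and projective as an $A$-module. Moreover, $R_f=A_f\otimes_AR=R\otimes_AA_f$ is the Ore localization of $R$ at $f$.
\item If $A$ has coordinates, then $R$ is a free $A$-module with basis:
\begin{equation*}
\partial^{\langle\alpha\rangle}=q_{\alpha}!\,\partial^{[\alpha]},\qquad q_{\alpha}!=\prod_i\lfloor\alpha_i/p^m\rfloor!.
\end{equation*}
Each $\partial^{\langle\alpha\rangle}$ is a unit of $\mathbb{Z}_{(p)}$ times a monomial in the $\partial_i^{[p^l]}$ with $l\leq m$.
\item The map $\widehat{R}\rightarrow\widehat{R_f}$ is flat.
\item If $A$ has coordinates, then $\widehat{D}^{(m)}(A)_K\rightarrow\widehat{D}^{(m+1)}(A)_K$ is flat.
\item The ring $R/\pi$ has global dimension at most $2d$.
\end{enumerate}
\end{teo}
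The filtration by order does not see the growth of the coefficients. We replace it by a weight filtration, using a standard change of weights (\emph{cf.} \cite[Section 8.6]{MR}):
\begin{Lemma}\label{lemma weights}
Let $y_1,\dots,y_s\in R$ have orders $o_1,\dots,o_s$, and assume that their symbols generate $\gr_{\Phi}R$ as a $V$-algebra. Give $y_{\nu}$ the weight $1+Co_{\nu}$. For all large enough $C$, the graded algebra of the weight filtration is commutative. In particular, it is noetherian, and $F_iR$ is spanned by the ordered monomials $y_1^{n_1}\cdots y_s^{n_s}$ of weight at most $i$.
\end{Lemma}
\begin{proof}
The commutator $[y_{\mu},y_{\nu}]$ is a $V$-linear combination of monomials in the generators of total order at most $o_{\mu}+o_{\nu}-1$. Let $C$ be at least the length of all the monomials which occur in this way. Each of them then has weight at most $C(o_{\mu}+o_{\nu})$, which is smaller than the weight of $y_{\mu}y_{\nu}$.
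\end{proof}
If $X_g\subset X_f$, then $f$ is a unit in $R_g^{\dagger}$ by Lemma \ref{lemma basic}, and the same lemma gives a unique map $R_f^{\dagger}\rightarrow R_g^{\dagger}$ under $R$. Thus, $X_f\mapsto R_f^{\dagger}$ is a presheaf on the principal opens of $X$.
\begin{prop}\label{prop level m}
The following hold:
\begin{enumerate}[label=(\roman*)]
\item $R^{\dagger}$ is noetherian, and $R^{\dagger}\rightarrow\widehat{R}$ is faithfully flat.
\item The maps $R^{\dagger}\rightarrow R_f^{\dagger}$ are flat. If $X=\bigcup_{i=1}^nX_{f_i}$, then $R^{\dagger}\rightarrow\prod_iR_{f_i}^{\dagger}$ is faithfully flat.
\item The map $D^{(m)}(A)^{\dagger}_K\rightarrow D^{(m+1)}(A)^{\dagger}_K$ is flat.
\end{enumerate}
\end{prop}
\begin{proof}
Claim $(i)$ follows from Lemma \ref{lemma we}\ref{lemma weights} and Corollary \ref{coro ff}. The composite $R^{\dagger}\rightarrow\widehat{R}\rightarrow\widehat{R_f}$ is flat, and it factors through the faithfully flat map $R_f^{\dagger}\rightarrow\widehat{R_f}$. Hence $R^{\dagger}\rightarrow R_f^{\dagger}$ is flat. A simple $R^{\dagger}$-module $M$ is killed by $\pi$, so its base change to $R_{f_i}^{\dagger}$ is the localization $M_{f_i}$. These cannot all vanish, and $(ii)$ follows.

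For $(iii)$, write $S_m(A)=D^{(m)}(A)^{\dagger}_K$. Assume first that $A$ has coordinates. By $(i)$ and Theorem \ref{teo Berthelot}, the composite:
\begin{equation*}
S_m(A)\rightarrow\widehat{D}^{(m)}(A)_K\rightarrow\widehat{D}^{(m+1)}(A)_K,
\end{equation*}
is flat. Its target is faithfully flat over $S_{m+1}(A)$, so the claim holds. In general, cover $X$ by opens $X_{f_i}$ such that each $A_{f_i}$ has coordinates. Then $\prod_iS_{m+1}(A_{f_i})$ is flat over $S_m(A)$ and faithfully flat over $S_{m+1}(A)$, and we conclude in the same way.
\end{proof}
\begin{obs}
On small enough affine opens, the noetherian property in $(i)$ is essentially the theorem of Mebkhout \cite{Meb11}. We do not use his result.
\end{obs}

\subsection{Covers by two principal opens}
The growth of a section can be controlled exactly on a cover of the form $X=X_f\cup X_{1-f}$, by means of partial fractions. This gives a Mayer-Vietoris sequence, and a version of Cartan's lemma on matrices:
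\begin{prop}\label{prop MV}
Let $f,g\in A$ satisfy $f+g=1$. The following hold:
\begin{enumerate}[label=(\roman*)]
\item The sequence $0\rightarrow R^{\dagger}\rightarrow R_f^{\dagger}\oplus R_g^{\dagger}\rightarrow R_{fg}^{\dagger}\rightarrow 0$ is exact.
\item For every $E\in\Mat_n(R_{fg}^{\dagger})$, there are invertible matrices $C_1$ over $R_f^{\dagger}$ and $C_2$ over $R_g^{\dagger}$ such that $C_1=C_2(1+\pi E)$.
\end{enumerate}
\end{prop}
\begin{proof}
Both claims are trivial if $X_f$ or $X_g$ is empty, so we exclude this case. Choose generators $y_{\nu}$ of $R$ as in Lemma \ref{lemma weights}, with $f$ and $g$ among them. Adding $f^{-1}$, $g^{-1}$, or both at the beginning of the list gives generators of $R_f$, $R_g$, and $R_{fg}$. We filter the four algebras using one constant $C$ which is large enough for all of them. The restriction maps then preserve the filtrations.

The module $F_iR_{fg}$ is spanned by the elements $f^{-a}g^{-a'}r$ with $r\in F_{i-a-a'}R$. Using the identity $f^{-1}g^{-1}=f^{-1}+g^{-1}$ repeatedly, we can write $f^{-a}g^{-a'}$ as an integer combination of the $f^{-l}$ with $0\leq l\leq a$ and the $g^{-l}$ with $0\leq l\leq a'$. Hence $F_iR_f\oplus F_iR_g\rightarrow F_iR_{fg}$ is surjective, and so is:
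\begin{equation}\label{eq splitting}
R_f(c,b)\oplus R_g(c,b)\rightarrow R_{fg}(c,b),
\end{equation}
for all $c$ and $b$. This shows that the sequence in $(i)$ is exact on the right.

The same sequence is exact modulo each $\pi^j$, by quasi-coherence. It remains to show that an element $u\in\widehat{R}$ whose images lie in $R_f^{\dagger}$ and $R_g^{\dagger}$ belongs to $R^{\dagger}$. There is some $c$ such that, for $j\geq 1$ and $N=cj$, these images lie in $F_NR_f$ and $F_NR_g$ modulo $\pi^j$. Now, $f^NF_NR_f$ is contained in the image of $F_{2N}R$. Furthermore, $R/\pi^j\rightarrow R_f/\pi^j$ is injective, because $R$ is $A$-flat and $f$ is not a zero divisor in $A/\pi^j$. The same applies to $g$, so we have:
\begin{equation*}
f^Nu,\ g^Nu\in F_{2N}R+\pi^j\widehat{R}.
\end{equation*}
Expanding $(f+g)^{2N}$ gives $1=af^N+a'g^N$ with $a,a'\in F_NR$. Thus $u\in F_{3cj}R+\pi^j\widehat{R}$, and Lemma \ref{lemma criterion} shows that $u\in R^{\dagger}$.

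For $(ii)$, choose $c$ such that $E$ has entries in $R_{fg}(c,c)$, and set $Y_0=Z_0=1$. By (\ref{eq product}) and (\ref{eq splitting}), we can choose inductively matrices $Y_j$ over $R_f(c,cj)$ and $Z_j$ over $R_g(c,cj)$ such that:
\begin{equation*}
Y_{j+1}-Z_{j+1}=Z_jE.
\end{equation*}
By (\ref{eq sum}), the matrices $C_1=\sum_j\pi^jY_j$ and $C_2=\sum_j\pi^jZ_j$ have entries in $R_f^{\dagger}$ and $R_g^{\dagger}$. They are congruent to $1$ modulo $\pi$, hence invertible, and $C_1-C_2=\pi C_2E$.
\end{proof}
We pass to arbitrary covers by the device used by Quillen in \cite{Quillen}:
\begin{Lemma}\label{lemma induction}
Consider a property of principal opens of $X$ which passes to smaller principal opens. Assume that $W$ has the property whenever $W_f$ and $W_{1-f}$ have it for some function $f$ on $W$. If $X$ is covered by opens with the property, then $X$ has it.
\end{Lemma}
\begin{proof}
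The set of $h\in A/\pi$ such that $X_h$ has the property is stable under taking multiples. It is stable under sums, as we see by taking $W=X_{h+h'}$ and $f=h/(h+h')$. Thus, it is an ideal, and the last assumption makes it the unit ideal.
\end{proof}
\begin{coro}\label{coro acyclic}
Let $\mathcal{F}$ be a presheaf of abelian groups on the principal opens of $X$, with $\mathcal{F}(\varnothing)=0$. Assume that for every principal open $W$ and every function $f$ on $W$, the following sequence is exact:
\begin{equation*}
0\rightarrow\mathcal{F}(W)\rightarrow\mathcal{F}(W_f)\oplus\mathcal{F}(W_{1-f})\rightarrow\mathcal{F}(W_{f(1-f)})\rightarrow 0.
\end{equation*}
Then $\mathcal{F}$ is a sheaf, and it has no higher cohomology on principal opens.
\end{coro}
\begin{proof}
Fix a finite cover of $X$ by principal opens, and let $C(W)$ be the augmented \v{C}ech complex of its restriction to $W$. Say that $W$ has the property if $C(W')$ is exact for all principal opens $W'\subset W$. The members of the cover have the property. Our assumption gives short exact sequences of complexes:
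\begin{equation*}
0\rightarrow C(W')\rightarrow C(W'_f)\oplus C(W'_{1-f})\rightarrow C(W'_{f(1-f)})\rightarrow 0.
\end{equation*}
Hence, Lemma \ref{lemma induction} shows that $C(X)$ is exact. The same argument applies to every principal open in place of $X$, and we conclude by Cartan's criterion.
\end{proof}
In particular, $X_f\mapsto R_f^{\dagger}$ is a sheaf, which we denote by $\D^{(m)\dagger}_{\X}$.

\subsection{Total symbols}
Let $\widehat{\D}$ be the $\pi$-adic completion of Grothendieck's sheaf of differential operators on $\Spec(A)$. Both $\D^{\dagger}_{\X}$ and the $\D^{(m)\dagger}_{\X}$ are subsheaves of $\widehat{\D}$. If $A$ has coordinates, a section of $\widehat{\D}$ is uniquely a series $\sum_{\alpha}a_{\alpha}\partial^{[\alpha]}$ with $a_{\alpha}\rightarrow 0$ in $\widehat{A}$. Its total symbol is the series $\sum_{\alpha}a_{\alpha}\xi^{\alpha}$ in the variables $\xi=(\xi_1,\dots,\xi_d)$. The only fact about $\D^{\dagger}_{\X}$ that we need is the following:
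\begin{teo}[\cite{MN10}]\label{teo symbol}
If $A$ has coordinates, the total symbol gives a bijection $\D^{\dagger}_{\X}(X)\rightarrow A[\xi]^{\dagger}$.
\end{teo}
From it we get a description of $\D^{\dagger}_{\X}$ by levels, which should be compared with those in \cite{Huy03} and \cite{Meb11}:
\begin{prop}\label{prop union}
For every $f\in A$, we have $\D^{\dagger}_{\X}(X_f)=\bigcup_mD^{(m)}(A_f)^{\dagger}$.
\end{prop}
\begin{proof}
As $X$ is noetherian, sections commute with filtered unions of sheaves. Thus, the claim is local, and we may assume that $f=1$ and that $A$ has coordinates. Fix generators of $A$, and let $G_i\subset A[\xi]$ be spanned by the monomials of length at most $i$ in these generators and the $\xi_r$. Set:
\begin{equation*}
G_i^{(m)}=\Big\{\sum_{\alpha}a_{\alpha}\partial^{\langle\alpha\rangle}\ \Big\vert\ \sum_{\alpha}a_{\alpha}\xi^{\alpha}\in G_i\Big\}.
\end{equation*}
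Apply Lemma \ref{lemma weights} to the generators of $A$ followed by the $\partial_r^{[p^l]}$ with $l\leq m$. By item $(ii)$ of Theorem \ref{teo Berthelot}, we have $F_iR\subset G_i^{(m)}\subset F_{(C+1)i}R$. Hence, $R^{\dagger}$ consists of the series $\sum a_{\alpha}\partial^{\langle\alpha\rangle}$ such that $\sum a_{\alpha}\xi^{\alpha}\in A[\xi]^{\dagger}$. By Theorem \ref{teo symbol}, it is contained in $\D^{\dagger}_{\X}(X)$.

Conversely, let $P$ have total symbol $\sum_j\pi^jg_j$, with $g_j\in G_{c(j+1)}$. Let $e$ be the $\pi$-adic valuation of $p$, and choose $m$ such that $p^m>2ec$. If $|\alpha|\leq c(j+1)$, the valuation of $q_{\alpha}!$ is at most $e|\alpha|/p^m<(j+1)/2$. Being an integer, it is at most $j/2$. Thus, the operator with total symbol $\pi^jg_j$ lies in $\pi^{\lceil j/2\rceil}G^{(m)}_{c(j+1)}$, and $P\in D^{(m)}(A)^{\dagger}$.
\end{proof}

\section{Coherent modules}
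In this chapter we prove the main theorem, first for the ring of global sections and then for the sheaf. We keep the setting of Section \ref{section finite level}, and write $\DK=\DK_{\X}$. We work with left modules. For right modules, one reverses the order of all products, here and in Proposition \ref{prop MV}.

\subsection{The ring of global sections}
Berthelot's ring of differential operators on the formal completion of $\X$ is:
\begin{equation*}
\DK^{\operatorname{B}}(X)=\varinjlim_m\widehat{D}^{(m)}(A)_K.
\end{equation*}
\begin{teo}\label{teo ring}
The following hold:
\begin{enumerate}[label=(\roman*)]
\item $\DK(X)$ is a coherent ring, and its finitely presented modules have projective dimension at most $2d+1$.
\item The maps $\DK(X)\rightarrow\DK(X_f)$ are flat.
\item The map $\DK(X)\rightarrow\DK^{\operatorname{B}}(X)$ is faithfully flat.
\end{enumerate}
\end{teo}
\begin{proof}
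By Propositions \ref{prop level m} and \ref{prop union}, $\DK(X)$ is the union of the noetherian rings $S_m=D^{(m)}(A)^{\dagger}_K$, and it is flat over each of them. A map of finite free $\DK(X)$-modules is defined over some $S_m$. By flatness, its kernel is the base change of a finitely generated $S_m$-module. Hence $\DK(X)$ is coherent.

The element $\pi$ is central and regular in the noetherian ring $R^{\dagger}$, and lies in its Jacobson radical. By \cite[Theorem 7.3.7]{MR}, the global dimension of $R^{\dagger}$ is one more than that of $R/\pi$. Thus, each $S_m$ has global dimension at most $2d+1$. A finitely presented $\DK(X)$-module is the base change of a module over some $S_m$, so $(i)$ follows by flatness.

The maps in $(ii)$ and $(iii)$ are filtered colimits of flat maps, so they are flat. If a one-sided ideal of $\DK(X)$ generates the unit ideal in $\DK^{\operatorname{B}}(X)$, then finitely many of its elements lie in some $S_m$ and generate the unit ideal in $\widehat{D}^{(m)}(A)_K$. By Proposition \ref{prop level m}, they already do so in $S_m$. This shows $(iii)$.
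\end{proof}

\subsection{Theorems A and B}
\begin{defi}
For a $\DK(X)$-module $M$, we define a presheaf on principal opens by:
\begin{equation*}
\widetilde{M}(W)=\DK(W)\otimes_{\DK(X)}M.
\end{equation*}
\end{defi}
\begin{Lemma}\label{lemma loc}
$\widetilde{M}$ is a sheaf with no higher cohomology on principal opens. The functor $M\mapsto\widetilde{M}$ is exact and fully faithful.
\end{Lemma}
\begin{proof}
By Propositions \ref{prop MV} and \ref{prop union}, the sheaf $\DK$ satisfies the assumption of Corollary \ref{coro acyclic}. The terms of these short exact sequences are flat over $\DK(X)$ by Theorem \ref{teo ring}, so the sequences remain exact after tensoring with $M$. This gives the first claim. The functor is exact by flatness. It is fully faithful because it is left adjoint to global sections and $\widetilde{M}(X)=M$.
\end{proof}
To find the image of this functor, we must produce global sections. We adapt the argument of Cartan and Kiehl (\emph{cf.} \cite{Kiehl}). The restriction maps do not have dense image here, so we clear denominators first:
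\begin{Lemma}\label{lemma patching}
Let $f,g\in A$ satisfy $f+g=1$. Let $\M$ be a $\DK$-module whose restrictions to $X_f$ and $X_g$ have the form $\widetilde{M}_1$ and $\widetilde{M}_2$, with $M_1$ and $M_2$ finitely generated. Then $\M$ is generated by finitely many global sections.
\end{Lemma}
\begin{proof}
Let $e_1$ and $e_2$ be columns of generators of $M_1$ and $M_2$. Both generate $\M(X_{fg})$, so there are matrices $B$ and $C$ over $\DK(X_{fg})$ with $e_1=Be_2$ and $e_2=Ce_1$. Choose $m$ and $n\geq 0$ such that $\pi^nB$ and $\pi^nC$ have entries in $R_{fg}^{\dagger}$. The ring $R_{fg}^{\dagger}/\pi^{2n+1}$ is the localization of $R_g/\pi^{2n+1}$ at $f$, and also that of $R_f/\pi^{2n+1}$ at $g$. Hence, for large $N$ we can write:
\begin{equation*}
f^NB=B'+\pi^{n+1}B'',\qquad g^NC=C'+\pi^{n+1}C'',
\end{equation*}
where $B'$ has entries in $\DK(X_g)$, $C'$ has entries in $\DK(X_f)$, and $B''$, $C''$ have entries in $R_{fg}^{\dagger}$. Consider the columns:
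\begin{equation*}
u_1=\begin{pmatrix}f^Ne_1\\ C'e_1\end{pmatrix},\qquad u_2=\begin{pmatrix}B'e_2\\ g^Ne_2\end{pmatrix}.
\end{equation*}
They generate $M_1$ and $M_2$ respectively, and on $X_{fg}$ they satisfy:
\begin{equation*}
u_2-u_1=\pi Eu_1,\qquad E=\begin{pmatrix}-B''(\pi^nC)f^{-N}&0\\ \pi^nC''f^{-N}&0\end{pmatrix}.
\end{equation*}
The matrix $E$ has entries in $R_{fg}^{\dagger}$. Choose $C_1$ and $C_2$ as in Proposition \ref{prop MV}. Then $C_1u_1=C_2(1+\pi E)u_1=C_2u_2$. Thus, these two columns glue to a column of global sections, which generates $\M$ because $C_1$ and $C_2$ are invertible.
\end{proof}
\begin{teo}\label{teo AB}
The sheaf of rings $\DK$ is coherent. The functors $M\mapsto\widetilde{M}$ and $\M\mapsto\M(X)$ are mutually inverse equivalences between finitely presented $\DK(X)$-modules and coherent $\DK$-modules. Furthermore, $\operatorname{H}^i(X,\M)=0$ for every coherent $\M$ and every $i>0$.
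\end{teo}
\begin{proof}
Let $W$ be a principal open. By Lemma \ref{lemma loc}, the kernel of a map $\DK^n_{\vert W}\rightarrow\DK_{\vert W}$ is the sheaf associated to the kernel of $\DK(W)^n\rightarrow\DK(W)$. The latter is finitely generated by Theorem \ref{teo ring}. Hence $\DK$ is coherent, and its coherent modules are the locally finitely presented ones.

By Lemma \ref{lemma loc}, it remains to show that a coherent module $\M$ is associated to a finitely presented module. We apply Lemma \ref{lemma induction} to this property of $\M_{\vert W}$. It holds locally, and it passes to smaller principal opens. Assume that it holds on $W_f$ and $W_{1-f}$. By Lemma \ref{lemma patching}, there is a surjection $\DK^n_{\vert W}\rightarrow\M_{\vert W}$. By Theorem \ref{teo ring} and Lemma \ref{lemma loc}, its kernel is again associated to finitely presented modules on $W_f$ and $W_{1-f}$. A second application of Lemma \ref{lemma patching} gives an exact sequence:
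\begin{equation*}
\DK^{n'}_{\vert W}\rightarrow\DK^n_{\vert W}\rightarrow\M_{\vert W}\rightarrow 0.
\end{equation*}
Thus, $\M_{\vert W}$ is associated to the cokernel of $\DK(W)^{n'}\rightarrow\DK(W)^n$.
\end{proof}
As coherence is a local property, it follows that $\DK_{\X}$ is coherent on every smooth weakly formal scheme.

\section{Kashiwara's equivalence}
In this last chapter, $i:\Z\rightarrow\X$ is the weak completion of a closed immersion of smooth $V$-schemes. We let $\mathcal{I}\subset\OX_{\X}$ be its ideal, and $Z\subset X$ be its special fiber. We first construct the restriction functor. We then treat the case of a hypersurface, and deduce the general statement and the comparison with Berthelot's theory.

\subsection{The transfer module}
\begin{defi}
The transfer module is the right $\DK_{\X}$-module $\mathcal{B}=\DK_{\X}/\mathcal{I}\DK_{\X}$. For a right $\DK_{\X}$-module $\M$, we set:
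\begin{equation*}
i^{\natural}\M=\mathcal{H}om_{\DK_{\X}}(\mathcal{B},\M)=\{u\in\M\ \vert\ u\mathcal{I}=0\}.
\end{equation*}
\end{defi}
The sheaf $i^{\natural}\M$ is supported on $Z$, and is a right module over $\mathcal{E}nd(\mathcal{B})$. A section of $\mathcal{E}nd(\mathcal{B})$ is locally the class of an operator $P$ with $P\mathcal{I}\subset\mathcal{I}\DK_{\X}$. Such an operator induces an endomorphism of $\OX_{\Z}\otimes_VK$.
\begin{Lemma}\label{lemma transfer}
This construction identifies $\mathcal{E}nd(\mathcal{B})$ with $\DK_{\Z}$.
\end{Lemma}
\begin{proof}
We may assume that $A$ has coordinates $t_1,\dots,t_r,x_{r+1},\dots,x_d$, and that $\mathcal{I}$ is generated by the $t_l$. Let $A'=A/(t_1,\dots,t_r)$. The map:
\begin{equation*}
A[\xi]^{\dagger}/(t_1,\dots,t_r)\rightarrow A'[\xi]^{\dagger},
\end{equation*}
is surjective, and bijective modulo every $\pi^n$. Its source is $\pi$-adically separated, as it is noetherian with $\pi$ in its radical. Hence it is bijective, and total symbols identify $\mathcal{B}(X)$ with $A'[\xi]^{\dagger}_K$.

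Let $\epsilon_l$ be the $l$-th unit vector. We have $[\partial^{[\alpha]},t_l]=\partial^{[\alpha-\epsilon_l]}$ if $\alpha_l>0$, and the commutator vanishes otherwise. Thus, right multiplication by $t_l$ acts on the symbols in $\mathcal{B}(X)$ by:
\begin{equation}\label{eq shift}
\sum_{\alpha}a_{\alpha}\xi^{\alpha}\mapsto\sum_{\alpha}a_{\alpha+\epsilon_l}\xi^{\alpha}.
\end{equation}
The common kernel of these maps is $A'[\xi_{r+1},\dots,\xi_d]^{\dagger}_K$. An operator with such a symbol induces on $\Z$ the operator with the same symbol, and we conclude by Theorem \ref{teo symbol}.
\end{proof}

\subsection{Modules supported on a hypersurface}
In this section we assume that $A$ has coordinates $t,x_2,\dots,x_d$, and that $\mathcal{I}$ is generated by $t$.
\begin{prop}\label{prop generators}
Let $M$ be a finitely presented right $\DK_{\X}(X)$-module such that $\widetilde{M}$ is supported on $Z$. Then $M$ is generated by finitely many elements killed by $t$.
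\end{prop}
\begin{proof}
For large $m$, the module $M$ is the base change of a finitely generated $R^{\dagger}_K$-module $M'$. As $\widetilde{M}(X_t)=0$, we may increase $m$ and assume that $M'\otimes_{R^{\dagger}}R_t^{\dagger}=0$. Let $e_1,\dots,e_s$ generate $M'$, and let $L=\sum_ae_aR^{\dagger}$. By flatness, $L\otimes_{R^{\dagger}}R_t^{\dagger}=0$. Reducing modulo $\pi$, we see that the localization of $L/\pi L$ at $t$ vanishes. Hence, there is some $N\geq 1$ with $e_at^N\in\pi L$ for all $a$. Let $u$ be the row whose entries are the images in $M$ of the $e_at^l$, for $0\leq l<N$. Then we have:
\begin{equation*}
ut=uH,\qquad H=J+\pi E,
\end{equation*}
where $J$ is an integer matrix with $J^N=0$, and $E$ has entries in $R^{\dagger}$. For any square matrix of operators $P$, we get $uPt=u([P,t]+HP)$. Thus, it suffices to find an invertible matrix $P$ over $\D^{\dagger}_{\X}(X)$ such that:
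\begin{equation}\label{eq gauge}
[P,t]=-HP.
\end{equation}

Let $\sigma$ be the $V$-linear endomorphism of $\widehat{\D}(X)$ which multiplies total symbols by $\xi_1$, and let it act on matrices entrywise. It satisfies $[\sigma(Q),t]=Q$. We define:
\begin{equation*}
P_0=1,\qquad P_{n+1}=\sigma(HP_n),\qquad P=\sum_{n\geq 0}(-1)^nP_n.
\end{equation*}
If this series converges $\pi$-adically, then it solves (\ref{eq gauge}). We will show that it converges to a matrix over $\D^{\dagger}_{\X}(X)$.

We identify operators with their total symbols, and use the filtrations $G_{\bullet}$ of $A[\xi]$ and $F_{\bullet}R$ from the proof of Proposition \ref{prop union}. By the Leibniz rule, an operator $\partial_r^{[n]}$ with $n\leq p^m$ changes at most $p^m$ factors of a monomial in the generators of $A$, and replaces them by elements of a fixed finite set. Hence, there is some $\kappa\geq 1$ such that composing on the left with any generator of $R$ maps $G_l$ to $G_{l+\kappa}$ for all $l$. Choose $c$ such that $E$ has entries in $R(c,c)$, and put $c'=\kappa c$. It follows that each of the two operations:
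\begin{equation*}
Q\mapsto\sigma(JQ),\qquad Q\mapsto\sigma(EQ),
\end{equation*}
takes matrices over $A[\xi](c',b)$ to matrices over $A[\xi](c',b+c'+1)$.

The matrix $P_n$ is a sum of words of length $n$ in these operations, applied to $1$, where each occurrence of the second operation carries a factor of $\pi$. As $\sigma$ commutes with $J$, a word vanishes if it contains the first operation $N$ times in a row. Therefore, the entries of $P_n$ lie in:
\begin{equation*}
\pi^{\lfloor n/N\rfloor}A[\xi]\big(c',n(c'+1)\big).
\end{equation*}
Applying (\ref{eq sum}) with the constant $N(c'+1)$, we see that $P$ has entries in $A[\xi]^{\dagger}$, that is, in $\D^{\dagger}_{\X}(X)$.

Finally, $P$ is congruent modulo $\pi$ to the unipotent matrix $P'=\sum_{n<N}(-1)^nJ^n\partial_t^{[n]}$. Hence $P'^{-1}P=1+\pi Q$, where $Q$ has entries in some $D^{(m')}(A)^{\dagger}$ by Proposition \ref{prop union}. By Lemma \ref{lemma basic}, $P$ is invertible.
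\end{proof}

\subsection{The general case}
\begin{teo}\label{teo Kashiwara}
The functor $i^{\natural}$ is an equivalence from the category of coherent right $\DK_{\X}$-modules supported on $Z$ to the category of coherent right $\DK_{\Z}$-modules.
\end{teo}
\begin{proof}
Assume first that we are in the setting of Proposition \ref{prop generators}. Let $\mathcal{C}$ be the category of finitely presented right $\DK_{\X}(X)$-modules supported on $Z$. It is abelian by Theorem \ref{teo AB}, and it contains $B=\mathcal{B}(X)$. By Proposition \ref{prop generators}, every object of $\mathcal{C}$ is a quotient of some $B^n$, and hence the cokernel of a map $B^{n'}\rightarrow B^n$.

By (\ref{eq shift}), right multiplication by $t$ is surjective on $B$, and thus on every object of $\mathcal{C}$. Its kernel on $M$ is $\Hom(B,M)$, so the snake lemma shows that $\Hom(B,-)$ is exact on $\mathcal{C}$. Therefore, $B$ is a projective generator, and $\Hom(B,-)$ is an equivalence between $\mathcal{C}$ and the finitely presented right modules over $\End(B)=\DK_{\Z}(Z)$. The same argument applies on each principal open. Hence, $i^{\natural}$ takes a presentation of $\widetilde{M}$ by copies of $\mathcal{B}$ to a presentation of $i^{\natural}\widetilde{M}$ by copies of $\DK_{\Z}$. Thus $i^{\natural}\widetilde{M}$ is the sheaf associated to $\Hom(B,M)$, and the claim follows from Theorem \ref{teo AB}.

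In general, $i^{\natural}$ commutes with restriction to open subspaces. As coherent modules and their morphisms glue, it suffices to show that $i^{\natural}$ is an equivalence on a basis of opens. We may therefore choose coordinates as in Lemma \ref{lemma transfer}. Then $i$ is a composition of inclusions of smooth hypersurfaces, and $i^{\natural}$ is the composition of the corresponding functors. Each of these is an equivalence which commutes with restriction, so it preserves supports. The theorem follows by induction on the codimension.
\end{proof}

Let $\mathcal{P}$ be the formal projective space of dimension $n$ over $V$, and let $\D^{\dagger}_{\mathcal{P}}({}^{\dagger}\infty)_K$ be Berthelot's sheaf of operators with overconvergent singularities along the hyperplane at infinity. By \cite{Huy98}, its ring of global sections is $A_n(K)^{\dagger}$, and extension of scalars is an equivalence from finitely presented $A_n(K)^{\dagger}$-modules to coherent $\D^{\dagger}_{\mathcal{P}}({}^{\dagger}\infty)_K$-modules. By transposition, this holds for right modules as well as for left modules. We can now extend this comparison from affine space to all smooth affine varieties:
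\begin{coro}\label{coro comparison}
Let $\Z$ be the weak completion of a smooth closed subscheme of $\mathbb{A}^n_V$, with special fiber $Z$. The following categories are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Coherent right $\DK_{\Z}$-modules.
\item Coherent right $\D^{\dagger}_{\mathcal{P}}({}^{\dagger}\infty)_K$-modules which vanish on $\mathbb{A}^n_k\setminus Z$.
\end{enumerate}
In particular, up to equivalence, the second category only depends on the $k$-scheme $Z$, and not on its embedding.
\end{coro}
\begin{proof}
Let $\X$ be the weak completion of $\mathbb{A}^n_V$. By Theorems \ref{teo AB} and \ref{teo Kashiwara}, the first category is equivalent to that of the finitely presented right $A_n(K)^{\dagger}$-modules $M$ such that $M\otimes\DK_{\X}(W)=0$ for every principal open $W\subset\mathbb{A}^n_k\setminus Z$. By the result just recalled, together with Theorem A for affine formal schemes \cite[Section 3.6]{BerI}, the second category has the same description with $\DK^{\operatorname{B}}(W)$ in place of $\DK_{\X}(W)$. The two conditions agree by the faithful flatness in Theorem \ref{teo ring}. The last claim holds because $Z$ determines $\Z$ up to isomorphism.
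\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} A. Arabia, Z. Mebkhout, Sur le topos infinitésimal $p$-adique d'un schéma lisse I, \emph{Ann. Inst. Fourier} 60 (2010), no. 6, 1905--2094.
\bibitem{BerI} P. Berthelot, $\D$-modules arithmétiques I. Opérateurs différentiels de niveau fini, \emph{Ann. Sci. École Norm. Sup.} 29 (1996), 185--272.
\bibitem{BerII} P. Berthelot, $\D$-modules arithmétiques II. Descente par Frobenius, \emph{Mém. Soc. Math. Fr.} 81 (2000).
\bibitem{BerIntro} P. Berthelot, Introduction à la théorie arithmétique des $\D$-modules, \emph{Astérisque} 279 (2002), 1--80.
\bibitem{Caro11} D. Caro, Stabilité de l'holonomie sur les variétés quasi-projectives, \emph{Compos. Math.} 147 (2011), 1772--1792.
\bibitem{Caro19} D. Caro, Arithmetic $\D$-modules over algebraic varieties of characteristic $p>0$, \emph{arXiv} 1909.08432.
\bibitem{Elkik} R. Elkik, Solutions d'équations à coefficients dans un anneau hensélien, \emph{Ann. Sci. École Norm. Sup.} 6 (1973), 553--603.
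\bibitem{Fulton} W. Fulton, A note on weakly complete algebras, \emph{Bull. Amer. Math. Soc.} 75 (1969), 591--593.
\bibitem{Huy98} C. Huyghe, $\D^{\dagger}(\infty)$-affinité des schémas projectifs, \emph{Ann. Inst. Fourier} 48 (1998), 913--956.
\bibitem{Kedlaya} K. Kedlaya, More étale covers of affine spaces in positive characteristic, \emph{J. Algebraic Geom.} 14 (2005), 187--192.
\bibitem{Kiehl} R. Kiehl, Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie, \emph{Invent. Math.} 2 (1967), 256--273.
\bibitem{MR} J. C. McConnell, J. C. Robson, Noncommutative Noetherian rings, \emph{Graduate Studies in Mathematics} 30, American Mathematical Society, 2001.
\bibitem{Meb11} Z. Mebkhout, Le théorème du symbole total d'un opérateur différentiel $p$-adique d'échelon $h\geq 0$, \emph{Rev. Mat. Iberoam.} 27 (2011), no. 1, 39--92.
\bibitem{MN90} Z. Mebkhout, L. Narváez-Macarro, Sur les coefficients de de Rham-Grothendieck des variétés algébriques, in $p$-adic analysis (Trento, 1989), \emph{Lecture Notes in Mathematics} 1454, Springer, 1990, 267--308.
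\bibitem{MN10} Z. Mebkhout, L. Narváez-Macarro, Le théorème du symbole total d'un opérateur différentiel $p$-adique, \emph{Rev. Mat. Iberoam.} 26 (2010), no. 3, 825--859.
\bibitem{Meredith} D. Meredith, Weak formal schemes, \emph{Nagoya Math. J.} 45 (1972), 1--38.
\bibitem{MW} P. Monsky, G. Washnitzer, Formal cohomology I, \emph{Ann. of Math.} 88 (1968), 181--217.
\bibitem{Nar} L. Narváez-Macarro, Division theorem over the Dwork-Monsky-Washnitzer completion of polynomial rings and Weyl algebras, in Rings, Hopf algebras, and Brauer groups, \emph{Lecture Notes in Pure and Appl. Math.} 197, Dekker, 1998, 175--191.
\bibitem{Huy03} C. Noot-Huyghe, Un théorème de comparaison entre les faisceaux d'opérateurs différentiels de Berthelot et de Mebkhout-Narváez-Macarro, \emph{J. Algebraic Geom.} 12 (2003), 147--199.
\bibitem{Huy07} C. Noot-Huyghe, Finitude de la dimension homologique d'algèbres d'opérateurs différentiels faiblement complètes et à coefficients surconvergents, \emph{J. Algebra} 307 (2007), 499--540.
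\bibitem{vdP} M. van der Put, The cohomology of Monsky and Washnitzer, \emph{Mém. Soc. Math. Fr.} 23 (1986), 33--59.
\bibitem{Quillen} D. Quillen, Projective modules over polynomial rings, \emph{Invent. Math.} 36 (1976), 167--171.
\end{thebibliography}
\end{document}
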